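\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Steady flows with prescribed speed at infinity]{Rigidity of steady 2D Euler flows with prescribed speed at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady Euler flow in the plane whose speed tends to a positive limit at infinity is a shear flow or a circular flow, provided that its vorticity does not change sign or that it has at most one stagnation point. It is enough that the ratio of the upper and lower limits of the speed be less than $3^{1/4}$. If instead the speed is close to a multiple of $|x|^\beta$ with $0<|\beta|<1$, the flow is circular; this fails for $\beta=1$. Nothing is assumed about the direction of the velocity, and the total circulation may be infinite. The proof combines continuous Steiner symmetrization with a convexity inequality on the level curves of the pressure.
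\end{abstract}

\maketitle

\section{Introduction}

The steady motion of an ideal incompressible fluid filling the plane is governed by
\begin{equation}\label{euler}
(\vv\cdot\nabla)\vv+\nabla p=0,\qquad \Div\vv=0\qquad\text{in }\R^2 .
\end{equation}
All solutions in this paper are of class $C^2$. We write $\vv=\nabla^\perp\psi$, where $\nabla^\perp=(\partial_2,-\partial_1)$, and $\omega=-\Delta\psi$. The vorticity $\omega$ and the Bernoulli function $p+\frac12|\vv|^2$ are constant along streamlines. A zero of $\vv$ is a \emph{stagnation point}. The flow is a \emph{shear flow} if, after a rotation, $\psi$ depends on one coordinate only. It is \emph{circular} if $\psi$ is radial about some point.

Our aim is to decide when these are the only solutions, for flows that decay slowly at infinity or not at all.

One line of earlier work restricts the stagnation points. Hamel and Nadirashvili \cite{HN1} proved that a bounded flow with $\inf|\vv|>0$ is a shear flow; see \cite{GXX} for a further classification. In \cite{HN2} they showed that a flow without stagnation points in the punctured plane is circular, if it satisfies a condition at the puncture and
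\begin{equation}\label{HN}
\liminf_{|x|\to\infty}|\vv|>0,\qquad \vv\cdot\frac{x}{|x|}=o\Big(\frac1{|x|}\Big)\quad\text{as }|x|\to\infty .
\end{equation}
The second requirement says that the far streamlines already converge to circles. De Regibus, Esposito and Ruiz \cite{DER} treated flows of finite energy. Related questions in other domains are studied in \cite{ASV,CFZ,WZ}.

A second line restricts the sign of the vorticity. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} proved that steady nonnegative vorticities are radial if they are compactly supported or decay suitably. Fan, Wang and Zhan \cite{FWZ} used Brock's continuous Steiner symmetrization \cite{B1,B2} to show that what matters is the superharmonicity of the stream function. The $C^1$ Yudovich class is treated in \cite{FWXZ}. In these works the vorticity is integrable, up to a constant coming from a rotating frame, so the Biot--Savart law dictates the flow at infinity. In \cite{FWZ}, for instance, the speed behaves like $|x|^{-1}$ or like $|x|$.

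Between these two rates the circulation of a vortex is infinite, and no such expansion exists. The simple flow $\psi=-\sqrt{1+|x|^2}$, whose speed tends to $1$, is of this kind. This leads to the following question.

\emph{Is a steady flow necessarily shear or circular when only its speed, and not its direction, is prescribed at infinity?}

We answer it under the hypothesis of either line of work:
\begin{equation}\tag{H}\label{H}
\omega\text{ does not change sign,\quad or\quad}\vv\text{ has at most one stagnation point.}
\end{equation}
The first result concerns bounded flows.

\begin{theorem}\label{thm1}
Let $\vv$ be a solution of \eqref{euler} satisfying \eqref{H} and
\[
0<\limsup_{|x|\to\infty}|\vv|<3^{1/4}\liminf_{|x|\to\infty}|\vv|<\infty .
\]
Then $\vv$ is a shear flow or a circular flow. In particular, if $|\vv|$ has a positive finite limit at infinity, then $\vv$ is constant or circular.
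\end{theorem}

\begin{remark}
When $\vv$ has winding number zero on large circles, the proof only uses that both limits are positive and finite.
\end{remark}

The second result covers all the other rates between $|x|^{-1}$ and $|x|$.

\begin{theorem}\label{thm2}
Let $0<|\beta|<1$. There is $\delta>0$, depending only on $\beta$, such that every solution of \eqref{euler} satisfying \eqref{H} and
\[
0<\limsup_{|x|\to\infty}\frac{|\vv|}{|x|^\beta}<(1+\delta)\liminf_{|x|\to\infty}\frac{|\vv|}{|x|^\beta}<\infty
\]
is circular.
\end{theorem}

\begin{remark}
Theorem \ref{thm2} is false for $\beta=1$, as $\psi=-x_1^2-(1+\varepsilon)x_2^2$ shows. Hypothesis \eqref{H} cannot be omitted: take a circular flow that is at rest in a disc, and insert an off-centre, compactly supported circular eddy there. Boundedness and \eqref{H} alone do not suffice either, in view of the Kelvin--Stuart vortices $\psi=-\log(\cosh x_2+\varepsilon\cos x_1)$, $0<\varepsilon<1$.
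\end{remark}

The proofs follow the scheme of \cite{FWZ}. One truncates $\psi$ at a distant streamline $\Gamma$, symmetrizes, and shows that the Dirichlet energy is stationary. This gives local symmetry, which superharmonicity makes global. No global relation $\omega=f(\psi)$ is needed. If $\Gamma$ has size $R$, the truncation costs $R^2\osc_\Gamma|\vv|^2$. In our setting this is a priori as large as $R^{2+2\beta}$, and the main task is to prove that it tends to zero.

For this we take the pressure and the angle of the velocity as independent variables. The equation for the angle goes back to \cite{HN1}, and its relation with the pressure is used in \cite{GXX,GLXX}. In these variables we find a linear system in which the vorticity does not appear. It implies a convexity inequality, in the spirit of Carleman's method, for a norm measuring how far the isobars are from being streamlines. This norm must either grow faster than the size of the isobars allows, or decay fast enough for the truncation to work. Flows with a limiting direction have no closed streamline at which to truncate, and we handle them by a reflection.

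We do not know whether the constant $3^{1/4}$ can be replaced by an arbitrary one.

Section \ref{s2} collects the facts on symmetrization. Section \ref{s3} analyses the flow near infinity. Section \ref{s4} treats flows with closed streamlines at infinity and proves Theorem \ref{thm2}. Section \ref{s5} completes the proof of Theorem \ref{thm1}.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $B_R$ is the open disc of radius $R$ about $0$, and $A_R=\{R\le|x|\le2R\}$.
\item $q=|\vv|=|\nabla\psi|$, $w^\perp=(w_2,-w_1)$ for $w\in\R^2$, and $E(u)=\int_{\R^2}|\nabla u|^2\dd x$.
\item $|S|$ is the area of $S$, $1_S$ is its indicator function, and $f_+=\max\{f,0\}$.
\item $C$ is a positive constant that may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{The continuous Steiner symmetrization}
Let $\mathcal U$ be the class of nonnegative Lipschitz functions on $\R^2$ with compact support. The continuous Steiner symmetrization $u^t$, $t\ge0$, of $u\in\mathcal U$ acts on each line parallel to the $x_1$-axis. Every interval of a superlevel set slides so that its midpoint $m$ moves to $me^{-t}$, and intervals merge when they meet. The following properties are proved in \cite{B1,B2}; see also \cite[Section 2]{FWZ}.

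\begin{proposition}\label{csts}
Let $u,w\in\mathcal U$ and $t\ge0$.
\begin{enumerate}
\item $|\{u^t>c\}|=|\{u>c\}|$ for $c>0$. If $u\le w$, then $u^t\le w^t$.
\item $\phi(u)^t=\phi(u^t)$ if $\phi$ is nondecreasing and Lipschitz with $\phi(0)=0$.
\item On a line $x_2=\mathrm{const}$ where $u$ is a nonincreasing function of $|x_1|$, we have $u^t=u$.
\item If $u$ is $L$-Lipschitz and supported in $B_R$, then so is $u^t$, and $|u^t-u|\le LRt$.
\item $E(u^t)\le E(u)$.
\end{enumerate}
\end{proposition}

Since $E(u)=E(\min\{u,c\})+E((u-c)_+)$, properties (2) and (5) give
\begin{equation}\label{mono}
0\le E((u-c)_+)-E((u-c)_+^t)\le E(u)-E(u^t)\qquad\text{for }c>0 .
\end{equation}

\subsection{Local symmetry}

\begin{definition}
Let $y\ne z$ and $e=(z-y)/|z-y|$. The segment $[y,z]$ is a \emph{chord} of a $C^1$ function $u$ if $u(y)=u(z)<u$ on $(y,z)$ and $\partial_eu(y)>0>\partial_eu(z)$. The chord is \emph{balanced} if
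\[
\nabla u(z)=\nabla u(y)-2\,\partial_eu(y)\,e .
\]
\end{definition}

These notions are symmetric in $y$ and $z$. Chords persist when an endpoint is moved slightly along its level curve. We use Brock's criterion in the following form.

\begin{proposition}[{\cite[Theorem 6.2]{B2}}]\label{brock}
Let $u\in\mathcal U$ be of class $C^1$ in $\{u>0\}$. If $E(u)-E(u^t)=o(t)$ as $t\to0$, then every chord of $u$ in $\{u>0\}$ parallel to the $x_1$-axis is balanced.
\end{proposition}

Call $c$ a \emph{Hopf level} of $\psi$ if $\nabla\psi\neq0$ at each point of $\{\psi=c\}$ that lies on the boundary of a disc contained in $\{\psi>c\}$. Regular values are Hopf levels. If $\psi$ is superharmonic, all levels are, by Hopf's lemma. The next lemma is a variant of \cite[Theorem 6.1]{B2} that allows unbounded sets.

\begin{lemma}\label{disc}
Suppose that all chords of $\psi\in C^1(\R^2)$ are balanced. Let $c$ be a Hopf level and $U$ a component of $\{\psi>c\}$. Then either $\R^2\setminus U$ is convex, or $U$ is a disc and $|\nabla\psi|$ is a positive constant on $\partial U$.
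\end{lemma}

\begin{proof}
Suppose that $\R^2\setminus U$ is not convex. By Motzkin's theorem \cite[Theorem 2.1.30]{Ho}, some point of $U$ has two nearest points in $\R^2\setminus U$. Hence there is an open disc $D\subset U$ for which $Z=\partial D\cap\{\psi=c\}$ has at least two points. At each point of $Z$ the gradient is nonzero and points to the centre of $D$.

Let $z\in Z$ and choose $y\in Z\setminus\{z\}$. Then $[y,z]$ is a chord, and so is $[y,z']$ for all $z'$ near $z$ on the level curve. Since $[y,z']$ is balanced, the level curve is tangent at $z'$ to the circle through $z'$ that touches $\partial D$ at $y$. These circles foliate a neighbourhood of $z$, so the level curve coincides with $\partial D$ near $z$. Thus $Z$ is open and closed in $\partial D$, and $U=D$. Balance also gives $|\nabla\psi(z)|=|\nabla\psi(y)|$ for all $y,z\in\partial D$.
\end{proof}

\subsection{Some auxiliary lemmas}
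The next two lemmas adapt the piecewise argument of \cite{FWZ}. For $u\in\mathcal U$, let $\mathcal Z(u)$ be the space of all $g\in L^1(\R^2)$ with
\[
\int_{\R^2}g\,(u^t-u)\dd x=o(t)\qquad\text{as }t\to0 .
\]
It is closed in $L^1$, by Proposition \ref{csts}(4).

\begin{lemma}\label{hill}
Let $c>0$ and $|\{u=c\}|=0$. If $K$ is a compact, relatively open subset of $\{u\ge c\}$, then $1_K\in\mathcal Z(u)$.
\end{lemma}

\begin{proof}
Choose disjoint open sets $O_1\supset K$ and $O_2\supset\{u\ge c\}\setminus K$, and $\varepsilon\in(0,c)$ with $\{u\ge c-\varepsilon\}\subset O_1\cup O_2$. Then $w_i=(u-c+\varepsilon)_+1_{O_i}\in\mathcal U$. Put $f_i=(w_i-\varepsilon)_+$, so that $f_1+f_2=(u-c)_+$. For small $t$, the function $f_i^t=(w_i^t-\varepsilon)_+$ vanishes outside $O_i$. By monotonicity, $f_1^t+f_2^t\le(u^t-c)_+$. Both sides have the same integral, so they are equal. Hence
\[
\int_{O_1}\big[(u^t-c)_+-(u-c)_+\big]\dd x=0 .
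\]
The integrand differs from $1_K(u^t-u)$ by at most $Ct$, and only on $\{|u-c|\le Ct\}$. The area of this set tends to zero.
\end{proof}

We say that $\psi$ has \emph{no wells} if no set $\{\psi<c\}$ has a bounded component. This holds if $\psi$ is superharmonic, and also if it has no local minimum. In that case a closed streamline at a regular level $c$ bounds a compact, relatively open subset of $\{\psi\ge c\}$. We call this subset a \emph{hill of level $c$}.

\begin{lemma}\label{step}
Let $\psi$ be the stream function of a solution of \eqref{euler}, with no wells, and let $P=\{c_-\le\psi\le c_+\}$. Assume that $q$ is bounded away from zero on $P$ outside a compact set, and that each regular level in $[c_-,c_+]$ has at most one unbounded component. Let $S\subset P$ be compact. Then $\omega$ is a limit in $L^1(S)$ of linear combinations of indicator functions of sets $\{\psi\ge c\}$ and of hills of level $c$. The levels $c$ can be taken in $(c_-,c_+)$ and outside any given countable set.
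\end{lemma}

\begin{proof}
By Sard's theorem, the critical values in $[c_-,c_+]$ form a compact null set. Add $c_\pm$ to it. On the preimage of this set, $\nabla\psi=0$ almost everywhere, and therefore $\omega=0$ almost everywhere.

It remains to consider $\psi^{-1}(I)$, where $I\subset(c_-,c_+)$ is a compact interval of regular values. The flow of $\nabla\psi/q^2$ shows that this set consists of annuli foliated by closed streamlines and at most one strip foliated by unbounded ones. Finitely many of these pieces meet $S$. On each piece $\omega$ is a continuous function of $\psi$, which we approximate by step functions. Up to a null set, the part of an annulus between two levels is the difference of two hills. The part of the strip between levels $c_1<c_2$ is what remains of $\{\psi\ge c_1\}\setminus\{\psi\ge c_2\}$ when the annuli are removed.
\end{proof}

\section{Streamlines and isobars near infinity}\label{s3}

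Hypothesis \eqref{H} is not used in this section. Multiplying $\vv$ by a constant, we assume
\begin{equation}\label{pinch}
|x|^\beta\le q\le b\,|x|^\beta\qquad\text{for }|x|\ge R_0 ,
\end{equation}
where $-1<\beta<1$. In this region write $\vv=q\tau$, with $\tau=(\cos\vartheta,\sin\vartheta)$, and put $\nu=\tau^\perp$. Then $\nabla\psi=-q\nu$, $\tau_\vartheta=-\nu$ and $\nu_\vartheta=\tau$.

Incompressibility reads $\partial_\tau q=q\,\partial_\nu\vartheta$, so $(\vv\cdot\nabla)\vv=q^2(\tau\,\partial_\nu\vartheta-\nu\,\partial_\tau\vartheta)$. Hence
\begin{equation}\label{CR}
\nabla p=q^2\nabla^\perp\vartheta,\qquad \Div(q^{-2}\nabla p)=0,\qquad\Div(q^2\nabla\vartheta)=0 .
\end{equation}
If $d$ is the winding number of $\vv$ on large circles, then
\begin{equation}\label{flux}
\int_{\partial B_R}q^{-2}\partial_rp=2\pi d,\qquad\int_{\partial B_R}q^{2}\partial_r\vartheta=0 .
\end{equation}

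We also have $\nabla p=-\Div(\vv\otimes\vv)$. By Ne\v cas' inequality \cite[Chapter III]{Ga}, the mean square oscillation of $p$ on $\{R/2<|x|<4R\}$ is at most $CR^{4\beta}$ when $R\ge2R_0$. The equations in \eqref{CR} are uniformly elliptic on this annulus. The Caccioppoli inequality and the De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT} therefore give
\begin{equation}\label{est}
\osc_{A_R}p+\|\nabla p\|_{L^2(A_R)}\le CR^{2\beta},\qquad\|\nabla\vartheta\|_{L^2(A_R)}\le C ,
\end{equation}
together with the corresponding scale-invariant H\"older bounds for $p$ and $\vartheta$. The constants depend only on $\beta$ and on an upper bound for $b$.

We shall say that the flow is \emph{closed at infinity with constant $\lambda$} if $d=1$ and the following hold, after adding a constant to $p$ and replacing $\vv$ by $-\vv$ if necessary.
\begin{itemize}
\item[(C1)] $-\psi\asymp|x|^{1+\beta}$ for large $|x|$, and each sufficiently negative level set of $\psi$ is a single closed streamline.
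\item[(C2)] For large $|x|$ one can define $\sigma(x)$ by $p=\sigma$ if $\beta=0$, and by $p=e^{2\beta\sigma}/(2\beta)$ if $\beta\ne0$. It satisfies $|x|\le Ce^\sigma$ and $q\le\lambda e^{\beta\sigma}$. If $\beta\neq0$, then also $|x|\asymp e^\sigma$.
\end{itemize}

\subsection{The case $\beta=0$}

\begin{lemma}\label{far0}
Let $\beta=0$. Either $d=0$ and $\vartheta$ has a limit at infinity, or the flow is closed at infinity with constant $b$.
\end{lemma}

\begin{proof}
Let $w$ solve $\Div(q^{-2}\nabla w)=0$ in $B_R\setminus B_{R_0}$, with $w=0$ on $\partial B_{R_0}$ and $w=1$ on $\partial B_R$. Since $q\ge1$, Dirichlet's principle gives
\[
\kappa:=\int q^{-2}|\nabla w|^2\dd x\le\frac{2\pi}{\log(R/R_0)} .
\]
On each boundary circle, $\kappa^{-1}q^{-2}\partial_rw$ is a probability density. By Green's formula and \eqref{flux}, the corresponding averages of $p$ on the outer and inner circles differ by $2\pi d/\kappa$. With \eqref{est} we obtain
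\begin{equation}\label{log}
(\operatorname{sgn}d)\,p\ge\log|x|-C\qquad\text{if }d\ne0 .
\end{equation}

If $d=0$, then $\vartheta$ is single-valued, with bounded oscillation on circles and zero flux. The same argument, with the coefficient $q^2$, shows that $\vartheta$ is bounded. A bounded solution of a uniformly elliptic equation in divergence form in an exterior domain has a limit at infinity \cite{Mo}.

Let $d\ne0$. By \eqref{log}, the Bernoulli function tends to $\pm\infty$. The streamline through a distant point therefore stays in a compact set disjoint from $\overline{B_{R_0}}$. Its closure lies in a compact regular component of a level set of $\psi$, so it is closed. It surrounds a stagnation point, and hence the disc $B_{R_0}$. Thus $d=1$, and \eqref{log} gives (C2).

The distant streamlines are nested and there is no critical point between them. So $\psi$ is strictly monotone across them, and we may assume that it decreases outwards. Following gradient lines and using $1\le q\le b$, we get $-\psi\asymp|x|$. This proves (C1).
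\end{proof}

\subsection{The case $\beta\ne0$}

\begin{lemma}\label{farb}
Let $0<|\beta|<1$ and $\lambda>1$. There is $\delta=\delta(\beta,\lambda)>0$ such that, if $b\le1+\delta$, the flow is closed at infinity with constant $\lambda$.
\end{lemma}

\begin{proof}
We claim that for each $\varepsilon>0$, if $\delta$ is small, then for all large $R$
\begin{equation}\label{close}
|\vv\cdot x|\le\varepsilon q|x|\ \text{ on }A_R,\qquad\osc_{A_R}\Big(p-\frac{|x|^{2\beta}}{2\beta}\Big)\le\varepsilon R^{2\beta}.
\end{equation}
Otherwise there are flows $\vv_k$ with $b_k\to1$ that violate \eqref{close} at radii $R_k$ with $R_k/R_{0,k}\to\infty$. Consider the rescaled flows $R_k^{-\beta}\vv_k(R_kx)$. By \eqref{est}, along a subsequence their directions and normalized pressures converge locally uniformly and weakly in $H^1_{\rm loc}(\R^2\setminus\{0\})$. In polar coordinates $(r,\theta)$, the limit satisfies
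\[
\nabla p=r^{2\beta}\nabla^\perp\vartheta,\qquad\Div(r^\beta\tau)=0,\qquad\sup_{R>0}\|\nabla\vartheta\|_{L^2(A_R)}<\infty .
\]
Write $\vartheta=d\theta+g$ with $d\in\mathbb Z$ and $g$ single-valued. Then $\Div(r^{2\beta}\nabla g)=0$. The $k$-th Fourier coefficient of $g$ is a combination of the two powers $r^\mu$ with $\mu(\mu+2\beta)=k^2$. The uniform bound on $\nabla\vartheta$ excludes every $\mu\ne0$, so $g$ is constant. Now
\[
0=\Div(r^\beta\tau)=(\beta+d)\,r^{\beta-1}\cos\big((d-1)\theta+g\big).
\]
As $\beta$ is not an integer, $d=1$ and $\cos g=0$. Thus $\tau\cdot x=0$ and $p=r^{2\beta}/(2\beta)+\mathrm{const}$, a contradiction.

By the first part of \eqref{close}, $d=1$ and $|\partial_r\psi|\asymp r^\beta$. This gives (C1). Summing the second part over dyadic annuli, and choosing the constant in $p$ suitably, we get $\big|2\beta p-|x|^{2\beta}\big|\le C_\beta\,\varepsilon|x|^{2\beta}$ for large $|x|$. This gives (C2) when $\varepsilon$ and $\delta$ are small.
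\end{proof}

\subsection{A convexity inequality on the isobars}

\begin{proposition}\label{key}
Suppose that the flow is closed at infinity with constant $\lambda$, where
\begin{equation}\label{thr}
\lambda^4(1+2\beta)<3 .
\end{equation}
Then there is $\eta>0$ with the following property. For each large $R$ there is a level $c\in[-2R^{1+\beta},-R^{1+\beta}]$ such that the streamline $\Gamma=\{\psi=c\}$ has length at most $CR$ and
\[
\osc_\Gamma q^2\le CR^{-2-\eta}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: new coordinates.} We work in a region $\{|x|\ge R_1\}$ where $\sigma$ is defined. There $\sigma$ is an increasing function of $p$ and tends to $\infty$. Let $\sigma_1>\max_{\partial B_{R_1}}\sigma$. By the maximum principle for $p$, both $\{\sigma>\sigma_1\}$ and $\{\sigma<\sigma_1\}$ are connected in this region.

By the Hartman--Wintner theorem \cite{HW}, a critical point of $p$ on $\{\sigma=\sigma_1\}$ would be the vertex of at least four sectors belonging alternately to these two sets. This contradicts the Jordan curve theorem. So each distant isobar is a regular Jordan curve.

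By \eqref{CR}, $\vartheta$ increases along such a curve at the rate $q^{-2}|\nabla p|>0$, and its total increase is $2\pi$. Thus $s=p$ and $\vartheta\in\R/2\pi\mathbb Z$ are $C^2$ coordinates near infinity. Since $\nabla p$ and $\nabla\vartheta$ are orthogonal, \eqref{CR} becomes $x_s=q^{-2}x_\vartheta^\perp$. We may therefore write
\[
x_\vartheta=\alpha\,\nu+\gamma\,\tau,\qquad x_s=q^{-2}(\gamma\,\nu-\alpha\,\tau),
\]
and then $\psi_\vartheta=-q\alpha$ and $q\psi_s=-\gamma$.

\smallskip
\textbf{Step 2: a linear system.} Set
\[
\rho=q^2\alpha=-q\psi_\vartheta,\qquad\xi=x\cdot\tau .
\]
By (C1), the Bernoulli function is a function of $\psi$ near infinity, say $\frac12q^2+s=F(\psi)$. Differentiating this relation gives $q_\vartheta\psi_s-q_s\psi_\vartheta=\psi_\vartheta/q=-\alpha$. Hence
\[
\rho_s=-(q\psi_s)_\vartheta+q_\vartheta\psi_s-q_s\psi_\vartheta=\gamma_\vartheta-\alpha .
\]
On the other hand, $\xi_\vartheta=\gamma-x\cdot\nu$, so $\xi_{\vartheta\vartheta}=\gamma_\vartheta-\alpha-\xi$. Also $\xi_s=-q^{-2}\alpha$. We have shown that
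\begin{equation}\label{system}
\rho_s=\xi_{\vartheta\vartheta}+\xi,\qquad\xi_s=-q^{-4}\rho .
\end{equation}

On an isobar, $q$ is a function of $\psi$, so $\int\rho\dd\vartheta=-\oint q\dd\psi=0$. Next, integrate $\Div(pI+\vv\otimes\vv)=0$ over the whole region enclosed by the isobar. The pressure term vanishes because $p$ is constant on the boundary. Since $\vv\cdot x_\vartheta^\perp=-q\alpha$, what remains is $\int\rho\,\tau\dd\vartheta=0$. Thus the Fourier coefficients $\hat\rho_k$ in $\vartheta$ vanish for $|k|\le1$.

\smallskip
\textbf{Step 3: convexity.} Let $\langle\cdot\rangle$ denote the mean value in $\vartheta$, and put
\[
N=\sum_{|k|\ge2}\frac{|\hat\rho_k|^2}{k^2-1},\qquad X=\sum_{|k|\ge2}(k^2-1)|\hat\xi_k|^2 .
\]
By \eqref{system}, $N$ is of class $C^2$ in $s$, and
\begin{equation}\label{Nss}
N_s=-2\langle\rho\xi\rangle,\qquad N_{ss}=2X+2\langle q^{-4}\rho^2\rangle .
\end{equation}
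We have $N_s^2\le4NX$ by Cauchy--Schwarz, and $\langle\rho^2\rangle\ge3N$. So, wherever it is positive, $n=\sqrt N$ satisfies
\[
n_{ss}\ge\frac{\langle q^{-4}\rho^2\rangle}{n}\ge3\lambda^{-4}e^{-4\beta\sigma}n .
\]
Let primes denote derivatives in $\sigma$. Since $\mathrm ds=e^{2\beta\sigma}\mathrm d\sigma$, we obtain
\begin{equation}\label{ode}
n''-2\beta n'\ge3\lambda^{-4}n\quad\text{where }n>0,\qquad N''-2\beta N'\ge2\lambda^{-4}\langle\rho^2\rangle .
\end{equation}
Let $\mu_-<0<\mu_+$ be the roots of $\mu^2-2\beta\mu=3\lambda^{-4}$. Condition \eqref{thr} says that $\mu_-<-1$, or equivalently that $\mu_+>1+2\beta$.

\smallskip
\textbf{Step 4: decay.} By (C2), the band $\{j\le\sigma\le j+1\}$ lies in $\{|x|\le Ce^j\}$, and in $\{|x|\asymp e^j\}$ if $\beta\neq0$. By \eqref{est}, the integral of $|\nabla p|$ over it is at most $Ce^{(1+2\beta)j}$. The coarea formula gives an isobar $\sigma=\sigma_j$ in this band with length at most $Ce^j$. On it,
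\[
n(\sigma_j)\le C\int|\rho|\dd\vartheta\le C\max q^2\int|x_\vartheta|\dd\vartheta\le Ce^{(1+2\beta)\sigma_j}.
\]
Fix a large $\sigma_0$. By \eqref{ode} and the maximum principle,
\[
n(\sigma)\le n(\sigma_0)e^{\mu_-(\sigma-\sigma_0)}+n(\sigma_j)e^{\mu_+(\sigma-\sigma_j)}\qquad\text{on }[\sigma_0,\sigma_j].
\]
Letting $j\to\infty$ yields $n\le Ce^{\mu_-\sigma}$. Testing the second inequality in \eqref{ode} with a smooth cut-off function, we get
\begin{equation}\label{decay}
\int_j^{j+1}\langle\rho^2\rangle\dd\sigma\le Ce^{2\mu_-j}.
\end{equation}

\smallskip
\textbf{Step 5: back to streamlines.} Let $I=[-2R^{1+\beta},-R^{1+\beta}]$. On $\psi^{-1}(I)$ we have $|x|\asymp R$, and hence $\sigma\ge\log R-C$. We compute the area of the image of $\psi^{-1}(I)$ under the map $(\psi,p)$ by slicing in both directions. Since streamlines are connected, this gives
\[
\int_I\osc_{\{\psi=c\}}p\dd c\le\int_{\log R-C}^\infty\Big(\osc_{\text{isobar }\sigma}\psi\Big)e^{2\beta\sigma}\dd\sigma .
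\]
The oscillation on the right is at most $\int q^{-1}|\rho|\dd\vartheta\le Ce^{-\beta\sigma}\langle\rho^2\rangle^{1/2}$. By \eqref{decay}, and since $\beta+\mu_-<0$, the right side is at most $CR^{\beta+\mu_-}$.

The integral over $I$ of the length of $\{\psi=c\}$ equals $\int_{\psi^{-1}(I)}q\dd x\le CR^{2+\beta}$. So some $c\in I$ has length at most $CR$ and $\osc_{\{\psi=c\}}p\le CR^{\mu_--1}$. As $q^2+2p$ is constant on streamlines, the proposition holds with $\eta=-1-\mu_-$.
\end{proof}

\section{Radial symmetry of flows that are closed at infinity}\label{s4}

In this section we assume \eqref{H}, \eqref{pinch}, and that the flow is closed at infinity with a constant satisfying \eqref{thr}. We show that it is circular.

Since $\psi\to-\infty$, it attains its maximum $M$. If $\omega$ has one sign, then $\omega\ge0$ by the maximum principle. Otherwise the maximum point is the only stagnation point. In both cases $\psi$ has no wells, and every $c<M$ is a Hopf level.

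\subsection{Local symmetry}
Fix $c_0<M$. For large $R$, let $c<c_0$ and $\Gamma$ be as in Proposition \ref{key}. Put $u=(\psi-c)_+$ and $U=\{\psi>c\}$. Let $w=(\psi-c+1)_+$ and $U^t=\{w^t>1\}$. Then $u^t=(w^t-1)_+$, so $U^t=\{u^t>0\}$ and $|U^t|=|U|$.

The function $\min\{w,2\}$ is supported in $B_{CR}$ and has Lipschitz constant at most $CR^\beta$. Applying Proposition \ref{csts}(4) to it, we get for small $t$
\[
U^t\triangle U\subset\{|\psi-c|\le CR^{1+\beta}t\}.
\]
Since $\int_\Gamma q^{-1}\le CR^{1-\beta}$, the coarea formula gives $|U^t\triangle U|\le CR^2t$ for small $t$. This set shrinks to $\Gamma$, and $|U^t\setminus U|=|U\setminus U^t|$. Hence
\begin{equation}\label{err}
\limsup_{t\to0}\frac1t\Big(\int_{U^t}q^2\dd x-\int_Uq^2\dd x\Big)\le CR^2\osc_\Gamma q^2\le CR^{-\eta}.
\end{equation}

Apply Lemma \ref{step} with $c_-=c$, $c_+=M+1$ and $S=\overline U$. Together with Lemma \ref{hill}, it gives $\omega1_U\in\mathcal Z(u)$. Outside $U$, the difference $u^t-u$ is $O(t)$ and vanishes off a set of area $O(t)$. Therefore
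\[
\int_{\R^2}\omega\,(u^t-u)\dd x=o(t).
\]
As in \cite{FWZ}, we now test $-\Delta\psi=\omega$ with $u^t-u$ and use $2\nabla\psi\cdot\nabla u^t\le q^2+|\nabla u^t|^2$ on $U^t$. This gives
\[
2\int_{\R^2}\omega\,(u^t-u)\dd x\le E(u^t)-E(u)+\int_{U^t}q^2\dd x-\int_Uq^2\dd x .
\]
By \eqref{mono} and \eqref{err}, the function $u_0=(\psi-c_0)_+$ satisfies
\[
0\le\limsup_{t\to0}\frac{E(u_0)-E(u_0^t)}t\le CR^{-\eta}.
\]
Letting $R\to\infty$ shows that Proposition \ref{brock} applies to $u_0$. The level $c_0$ and the direction of the $x_1$-axis are arbitrary, so all chords of $\psi$ are balanced.

\subsection{Global symmetry}
Let $\psi(x_0)=M$. For $c<M$, let $U_c$ be the component of $\{\psi>c\}$ containing $x_0$. It is bounded. By Lemma \ref{disc}, it is a disc with some centre $z(c)$ and radius $r(c)$, and $q$ is a positive constant $q(c)$ on its boundary.

By the implicit function theorem, $z$ and $r$ are of class $C^1$. Differentiating $\psi(z(c)+r(c)e)=c$ gives
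\[
-q(c)\big(z'(c)\cdot e+r'(c)\big)=1\qquad\text{for every unit vector }e .
\]
Hence $z'=0$. The concentric discs $U_c$ exhaust the plane as $c\to-\infty$, so their boundaries cover the complement of $\bigcap_cU_c$. On that intersection $\psi=M$. Thus $\psi$ is radial.

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\beta<1$, we can choose $\lambda>1$ satisfying \eqref{thr}. Take $\delta$ from Lemma \ref{farb}. After normalization, \eqref{pinch} holds with $b=1+\delta$, and the result of this section applies.
\end{proof}

\section{One-dimensional symmetry of flows with a limiting direction}\label{s5}

Under the assumptions of Theorem \ref{thm1}, \eqref{pinch} holds after normalization with $\beta=0$ and $b^4<3$. If the flow is closed at infinity with constant $b$, it is circular by Section \ref{s4}. By Lemma \ref{far0}, it remains to treat the case where $d=0$ and $\nabla\psi/q$ tends to a unit vector $e_\infty$. The size of $b$ plays no role here.

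If $\omega$ has one sign, we may assume that $\omega\ge0$. If there is exactly one stagnation point, it is not a local extremum of $\psi$, since that would give $d=1$. So under \eqref{H}, $\psi$ has no wells, and all levels but at most one are Hopf levels.

\subsection{Local symmetry}
Let $e$ be a unit vector with $e\cdot e_\infty>0$, and take it as the direction of the $x_1$-axis. Then $\partial_1\psi$ is bounded below by a positive constant outside a closed square $Q$, which we take to span the strip $\{|x_2|\le R\}$. Choose $c_-<\min_Q\psi$ and $c_+>\max_Q\psi$, and let
\[
S=\{|x_2|\le R,\ c_-\le\psi\le c_+\}.
\]
This set is compact. After a translation, $S\subset\{x_1<-2\}$. Let $S^*$ be its mirror image in $\{x_1=0\}$.

Put $h(y)=-|y|$ for $|y|\ge1$ and $h(y)=-(1+y^2)/2$ for $|y|\le1$, and define
\[
u(x)=\Big(\psi\big(h(x_1),x_2\big)-c_-+1-(|x_2|-R-1)_+^2\Big)_+ .
\]
Since $\psi$ is Lipschitz, $u\in\mathcal U$. Moreover, $u$ is even in $x_1$, is of class $C^1$ in $\{u>0\}$, and equals $\psi-c_-+1$ near $S$.

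On each line with $|x_2|>R$, $u$ is a nonincreasing function of $|x_1|$. On the other horizontal lines, this is true of $\min\{u,1\}$ and of $(u-c_++c_--1)_+$. By Proposition \ref{csts}(2) and (3), $u^t=u$ outside $S\cup S^*$. Let $\tilde\omega$ be the function that is even in $x_1$, equals $\omega$ on $S$, and vanishes outside $S\cup S^*$. Then
\begin{equation}\label{shear}
0\ge E(u^t)-E(u)\ge2\int_{\R^2}\nabla u\cdot\nabla(u^t-u)\dd x=2\int_{\R^2}\tilde\omega\,(u^t-u)\dd x .
\end{equation}

A level set of $\psi$ is bounded within the strip $\{|x_2|\le R\}$, and meets each horizontal line outside the strip exactly once. So a regular level has exactly one unbounded component, and Lemma \ref{step} applies. Every hill $K$ of level $c\in(c_-,c_+)$ lies in the strip. It is contained in $S$, because the maximum of $\psi$ on $K$ is attained in $Q$. Thus $K\cup K^*$ is a compact, relatively open subset of $\{u\ge c-c_-+1\}$. On $S\cup S^*$, the latter set coincides with the even extension of $\{\psi\ge c\}\cap S$.

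Lemmas \ref{hill} and \ref{step} now give $\tilde\omega\in\mathcal Z(u)$. By \eqref{shear} and Proposition \ref{brock}, the horizontal chords of $u$ in $\{u>0\}$ are balanced.

The right endpoint of a horizontal chord of $\psi$ lies in $Q$, since $\partial_1\psi<0$ there. Hence the chord lies in $S$, and it is a chord of $u$. We have shown that every chord of $\psi$ that is not perpendicular to $e_\infty$ is balanced. By continuity, all chords are balanced.

\subsection{Global symmetry}
Choose new coordinates with $e_\infty=(0,1)$. There is $R$ such that $\partial_2\psi\ge\frac12$ outside $B_R$. Fix a Hopf level $c$. For $|x_1|>R$, the set $\{\psi>c\}$ is the region above a graph $x_2=g(x_1)$, and
\[
g'=-\partial_1\psi/\partial_2\psi\to0\qquad\text{as }|x_1|\to\infty .
\]
The two parts of this region belong to the same unbounded component $U$ of $\{\psi>c\}$.

By Lemma \ref{disc}, the complement of $U$ is convex. It is therefore the subgraph of a concave function on $\R$ that extends $g$. A concave function whose slope tends to zero at both ends is constant. Thus $\{\psi=c\}$ contains a horizontal line.

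This holds for all levels but at most one, and $x_2\mapsto\psi(R+1,x_2)$ is a homeomorphism of $\R$. Hence $\psi$ depends only on $x_2$, and $\vv$ is a shear flow. If its speed has a limit at infinity, letting $x_1\to\infty$ shows that $|\vv|$, and so $\vv$, is constant. This completes the proof of Theorem \ref{thm1}.\qed

\end{document}
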